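# Black Hole Perturbations with Backreaction to All Orders: Convergence and Divergence of the Reduced Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

The reduced Hamiltonian of vacuum general relativity in Gullstrand-Painlevé gauge has been expanded around the Schwarzschild solution to second, and more recently to third, order. We treat the whole series. For small perturbations that are analytic in the angles we solve the constraints and the stability conditions exactly, on the entire slice including the black hole interior. The series converges to the exact Hamiltonian, with an explicit remainder bound, and the Hamiltonian vector field of the sum is given by the Einstein equations. Terms up to order $2j+1$ require the solution only to order $j$, which yields a closed cubic Hamiltonian for all polar and axial couplings. Analyticity cannot be weakened to smoothness: the term of order $n$ grows with a multipole cutoff $L$ at a rate between $L^{n-3}$ and $L^{n-2}$, and for generic smooth perturbations the radius of convergence is zero.

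## 1 Introduction

In [1, 3] Thiemann proposed to remove the gauge freedom of general relativity first and to expand around a black hole afterwards. One imposes the Gullstrand-Painlevé gauge (GPG), solves the constraints for the momenta conjugate to the gauge fixed variables, and determines lapse and shift from the stability of the gauge. What remains is a mass parameter $M$ and a pair $(X,Y)$ of trace free tensors on the spheres. Their dynamics is governed by a reduced Hamiltonian, which is defined implicitly and evaluated as a formal series

$$H=M+H_2+H_3+\dots \tag{1.1}$$

Neuser and Thiemann [2] computed $H_2$ and transformed it into Moncrief's Hamiltonian [8] for the Regge-Wheeler and Zerilli equations [6, 7]. In [4] they went to third order, in general terms and more concretely for purely axial perturbations. Lapse and shift were obtained to second order in [5]. Related recent work treats the quadratic Hamiltonian in the interior and exterior [9], and mode couplings in the field equations at arbitrary order [10]. As far as we know, the convergence of (1.1) has remained open. It is not automatic, because every step of the iteration costs an angular derivative and involves an integral over an infinite range of radii.

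We obtain the following results.

1. For perturbations with angular radius of analyticity $\sigma$ and size below a constant times $\sigma$, the constraints have a global solution and (1.1) converges to the exact $H$ (Theorem 1). The fall-off rates of [4, 5] are admitted, and no parity conditions are needed.
2. The stability conditions also have a global solution, and the gradient of $H$ reproduces the nonlinear ADM equations (Theorem 2).
3. The fields up to order $j$ determine $H$ up to order $2j+1$. The iteration of [3, 4] needs order $2j$ for this. In particular the complete $H_3$ is expressed by first order fields (Theorem 3).
4. The growth of every $H_n$ with the multipole cutoff is determined up to one power, and (1.1) diverges for generic smooth perturbations (Theorem 4).

Several ingredients are taken from earlier work. The idea of solving the Hamiltonian constraint algebraically and reading the other constraints as a radial evolution is due to Rácz [11], see also [12], and it is used for the GPG in [1]. The asymptotics of such systems was investigated in [13, 14]. Fixed point arguments with a shrinking radius of analyticity are familiar from Chemin's work on fluids [15]. The third result is an instance of the "$2n+1$ theorem" for variational problems [16]. Category arguments for divergence go back to Siegel [17].

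Section 2 recalls the reduced phase space formalism, and Section 3 brings the constraints into closed form. Section 4 solves them and constructs the Hamiltonian. Section 5 gives the lowest orders and compares with [2]. Section 6 proves the divergence. Two appendices contain the facts on spherical harmonics and curvature that we use.

## 2 Review of the reduced phase space approach in Gullstrand-Painlevé gauge

### 2.1 Hamiltonian formulation of general relativity

We set $G=1$. The spatial metric $m_{\mu\nu}$ and its momentum $W^{\mu\nu}$ on $\mathbb R_+\times S^2$ are subject to the constraints

$$
\begin{aligned}
V_0&=\frac{W^{\mu\nu}W_{\mu\nu}-\frac12(W^\mu{}_\mu)^2}{\sqrt{\det m}}-\sqrt{\det m}\,R,\\
V_\mu&=-2\partial_\nu(m_{\mu\rho}W^{\rho\nu})+W^{\nu\rho}\partial_\mu m_{\nu\rho}.
\end{aligned}\tag{2.1}
$$

With $\mathcal V=\int(NV_0+N^\mu V_\mu)$, the ADM equations for the evolution in the time $\tau$ are

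$$\partial_\tau m_{\mu\nu}=\frac{\delta\mathcal V}{\delta W^{\mu\nu}},\qquad \partial_\tau W^{\mu\nu}=-\frac{\delta\mathcal V}{\delta m_{\mu\nu}}.\tag{2.2}$$

The radial index is $3$. Angular indices $A,B,\dots$ are moved with the round metric $\Omega_{AB}$, whose connection is $D_A$. We write $\langle\cdot\rangle$ for the average over the sphere. A dot between tensors denotes full contraction with $\Omega$, and $|\chi|^2=\chi\cdot\chi$. For complex fields these expressions are extended bilinearly.

### 2.2 The reduced Hamiltonian

The GPG is

$$m_{33}=1,\qquad m_{3A}=0,\qquad m_{AB}=r^2\Omega_{AB}+X_{AB},\qquad \Omega^{AB}X_{AB}=0.\tag{2.3}$$

The momentum $Y^{AB}$ is the trace free part of $W^{AB}/\sqrt\Omega$. The constraints are to be solved for $W^{33}$, $W^{3A}$ and $\Omega_{AB}W^{AB}$. For a lapse tending to one, the reduced Hamiltonian of [1, 2] is

$$H=\lim_{r\to\infty}\frac1{32\pi r}\int_{S^2}\frac{(W^{33})^2}{\sqrt\Omega}\,d^2\theta .\tag{2.4}$$

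The radial integrations in this procedure involve integration constants. We fix them by demanding that the solution approach the Schwarzschild data of mass $M>0$ as $r\to0$. Other choices are discussed at the end of Section 4.3.

## 3 Exact form of the constraints

### 3.1 The spherically symmetric background

Let $r_s=2M$ and $b=\sqrt{rr_s}$. We use the radial variable $t=\ln(r/r_s)\in\mathbb R$ and denote $\partial_t$ by an overdot. The background is scaled out by writing

$$X=r^2\chi,\qquad Y=\frac b{2r^2}\,\eta,\qquad \gamma=\Omega+\chi,$$

$$W^{33}=2b\,w\sqrt\Omega,\qquad W^{3A}=\frac br(\gamma^{-1}k)^A\sqrt\Omega,\qquad W^{AB}=\frac b{2r^2}(p\,\Omega^{AB}+\eta^{AB})\sqrt\Omega .\tag{3.1}$$

The true degrees of freedom are $z=(\chi,\eta)$ and the unknowns are $(w,k_A,p)$. The Schwarzschild solution is $z=0$, $w=p=1$, $k=0$. Equation (2.4) becomes

$$H=M\lim_{t\to\infty}\langle w^2\rangle .\tag{3.2}$$

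### 3.2 Gravitational perturbations

A symmetric trace free tensor in two dimensions satisfies $\chi^2=\frac12|\chi|^2\Omega$. Hence

$$\omega:=\sqrt{\det\gamma/\det\Omega}=\sqrt{1-\tfrac12|\chi|^2},\qquad \gamma^{-1}=\omega^{-2}(\Omega-\chi).$$

We insert (3.1) into (2.1). For the matrix $P=\gamma(p\Omega+\eta)$ we use $\operatorname{tr}P^2-\frac12(\operatorname{tr}P)^2=\frac12(\operatorname{tr}P)^2-2\det P$, together with $\operatorname{tr}P=2p+\chi\cdot\eta$ and $\det P=\omega^2(p^2-\frac12|\eta|^2)$. The result is

$$V_0=\frac{2r_s}{r\omega}\sqrt\Omega\,\mathcal C_0,\qquad V_3=-\frac{2b}r\sqrt\Omega\,\mathcal C_3,\qquad V_A=-2b\sqrt\Omega\,\mathcal C_A,$$

where

$$\mathcal C_0=v^2-vp+\tfrac18|\chi|^2p^2+Q,\tag{3.3}$$

$$\mathcal C_3=2\dot w+w-p+D\cdot(\gamma^{-1}k)-\tfrac14\eta\cdot(\dot\chi+2\chi),\tag{3.4}$$

$$\mathcal C_A=\dot k_A+\tfrac32k_A+\tfrac12D^C\big(p\gamma_{AC}+\gamma_{AB}\eta^B{}_C\big)-\tfrac14\eta^{BC}D_A\chi_{BC}.\tag{3.5}$$

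Here we abbreviated

$$v=w-\tfrac14\chi\cdot\eta,\qquad Q=k\cdot\gamma^{-1}k+\tfrac18\omega^2|\eta|^2-\rho,\qquad \rho=\frac{r^3\omega^2R}{2r_s}.$$

The curvature term $\rho$ depends only on $\chi$ and is computed in Appendix B. Its linear part is

$$\rho_1=\tfrac12e^tD^AD^B\chi_{AB}.\tag{3.6}$$

The rest, $\rho-\rho_1$, is $e^t$ times an expression at least quadratic in $\chi$. That expression is a polynomial in the first and second derivatives of $\chi$, with coefficients analytic near $\chi=0$.

The root of $\mathcal C_0=0$ that passes through the background is

$$p=\frac{2(v^2+Q)}{v+\sqrt{\omega^2v^2-\frac12|\chi|^2Q}}.\tag{3.7}$$

### 3.3 The stability conditions

We parametrise lapse and shift by

$$N=\omega\nu,\qquad N^3=\frac br\,a,\qquad N^A=\frac b{r^2}\,\beta^A .$$

Then

$$\frac{\mathcal V}{16\pi}=M\int dt\,\big\langle\nu\,\mathcal C_0-a\,\mathcal C_3-\beta^A\mathcal C_A\big\rangle .\tag{3.8}$$

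By (2.2), the gauge (2.3) is preserved precisely when the functional derivatives of (3.8) with respect to $p$, $w$ and $k$ vanish. This gives

$$
\begin{aligned}
\nu\big(v-\tfrac14|\chi|^2p\big)&=a+\tfrac12\gamma_{AB}D^A\beta^B,\\
2\dot a&=a-\nu(2v-p),\\
\dot\beta-\tfrac32\beta+\gamma^{-1}Da&=-2\nu\,\gamma^{-1}k .
\end{aligned}\tag{3.9}
$$

On the background $\nu=a=1$ and $\beta=0$.

## 4 Application of the reduction formalism to all orders

### 4.1 Decay conditions

Fix $0<\delta<\frac12$ and let $0<\sigma\le1$. In this section $c$ and $C$ denote positive constants that depend only on $\delta$. Define

$$\varepsilon(t)=e^{-\delta|t|},\qquad \sigma(t)=\sigma\Big(1+\frac\delta2\int_t^\infty\varepsilon\Big).$$

The function $\sigma(t)$ decreases from $2\sigma$ to $\sigma$, with $\dot\sigma=-\frac12\sigma\delta\,\varepsilon$.

For a complex tensor field $f$ on the sphere, let $|f|_{lm}$ be the size of its $(l,m)$ mode as defined in Appendix A. For $j=0,1,2$, let $\mathcal B_j$ be the Banach space of fields whose modes are continuous in $t$ and for which

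$$\|f\|_j=\sum_{l,m}\ \sup_t\ \varepsilon(t)^{-j}e^{\sigma(t)l}\,|f(t)|_{lm}<\infty .$$

Appendix A shows that

$$\|f\otimes g\|_{i+j}\le\|f\|_i\|g\|_j,\qquad |Df|_{lm}\le Cl\,|f|_{lm},\tag{4.1}$$

and that contractions are bounded. In particular the scalars in $\mathcal B_0$ form a Banach algebra. Inverses and square roots are therefore holomorphic maps near its unit.

Let $\Lambda$ multiply the $(l,m)$ mode by $1+l$. The space $\mathcal Z_\sigma$ of perturbations is defined by the norm

$$[z]_\sigma=\|\Lambda\eta\|_1+\sum_{i=0}^2\big\|\Lambda^2(1+e^{t/2})\partial_t^i\chi\big\|_1+\|\Lambda\rho_1\|_1 .\tag{4.2}$$

Only the polar part of $\chi$ enters $\rho_1$. As $r\to\infty$ the admitted fall-off is thus

$$X^e=O(r^{1-\delta}),\qquad X^o=O(r^{3/2-\delta}),\qquad Y=O(r^{-3/2-\delta}).$$

For $\delta=\frac14$ this includes the rates of [4, 5]. As $r\to0$, the relative perturbations $\chi,\eta$ are $O(r^\delta)$. No analyticity in $r$ is assumed.

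The map $z\mapsto\rho-\rho_1$ is holomorphic near $0$ with values in $\mathcal B_2$, and it has size $O([z]_\sigma^2)$. To see this, distribute the factor $e^t$ over two of the factors of $\chi$ in each term and use (4.1).

### 4.2 Solution of the first order constraints

Write $w=1+\mu(t)+\tilde w$ with $\langle\tilde w\rangle=0$, and let $u=(\tilde w,k)$. The homogeneous linearised equations are $\dot u=\mathsf Au$ with

$$\mathsf A(\tilde w,k)=\big(-\tfrac12D\cdot k,\ -\tfrac32k-\tfrac12D\tilde w\big).$$

On axial modes $\mathsf A=-\frac32$. On orthonormal polar modes with $l\ge1$,

$$\mathsf A=\begin{pmatrix}0&\frac12\sqrt{l(l+1)}\\-\frac12\sqrt{l(l+1)}&-\frac32\end{pmatrix},\qquad e^{t\mathsf A}=e^{-3t/4}\Big[\cos\kappa_lt+\frac{\sin\kappa_lt}{\kappa_l}\big(\mathsf A+\tfrac34\big)\Big],\tag{4.3}$$

where $\kappa_l=\frac14\sqrt{4l(l+1)-9}$. For $l\ge2$ the bracket is bounded uniformly in $l$ and $t$. For $l=1$ the eigenvalues of $\mathsf A$ are $-\frac12$ and $-1$. Therefore

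$$|e^{t\mathsf A}u|_{lm}\le Ce^{-t/2}|u|_{lm}\qquad(t\ge0,\ l\ge1).\tag{4.4}$$

The $L^2$ adjoint $\mathsf A^*$ obeys the same bound. We introduce the outward and inward Green operators

$$\mathcal GF(t)=\int_{-\infty}^te^{(t-t')\mathsf A}F(t')\,dt',\qquad \mathcal G^*F(t)=\int_t^\infty e^{(t'-t)\mathsf A^*}F(t')\,dt'.$$

The convergence proof rests on the estimates

$$\|\mathcal Gf\|_1\le C\|f\|_1,\qquad \|\mathcal G\,Dg\|_1\le\frac C\sigma\|g\|_2,\tag{4.5}$$

where $Dg$ stands for any contraction of the derivative of $g$ that has the correct tensor type.

For $t'\le t$ we have $\sigma(t)\le\sigma(t')$ and $\varepsilon(t')\le\varepsilon(t)e^{\delta(t-t')}$. The first estimate follows from this, (4.4) and $\delta<\frac12$. For the second, the weight to be bounded in the mode $(l,m)$ is

$$\frac1{\varepsilon(t)}\int_{-\infty}^te^{-(t-t')/2}\,l\,\varepsilon(t')^2e^{(\sigma(t)-\sigma(t'))l}dt'\le\int_{-\infty}^tl\,\varepsilon(t')\,e^{(\sigma(t)-\sigma(t'))l}dt'\le\frac2{\sigma\delta}.$$

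The last step holds because the integrand equals $\frac2{\sigma\delta}\partial_{t'}e^{(\sigma(t)-\sigma(t'))l}$.

Thus $\mathcal G$ recovers one angular derivative, provided that the derivative acts on a product of two decaying fields.

### 4.3 Solution of the full constraints

Let $U=(\mu,u)$, with $\mu$ bounded and continuous and $u\in\mathcal B_1$. Put $\|U\|=\sup|\mu|+\|u\|_1$ and $\varrho=\|U\|+[z]_\sigma$. For $\varrho$ below a constant independent of $\sigma$, formula (3.7) defines $p\in\mathcal B_0$ as a bounded holomorphic function of $(U,z)$. Dividing $\mathcal C_0=0$ by $v$ gives

$$p-w=-\frac{\rho_1}{1+\mu}+\hat p,\qquad \hat p=-\tfrac14\chi\cdot\eta+\frac{Q+\rho_1+\frac18|\chi|^2p^2}v+\frac{\rho_1(v-1-\mu)}{v(1+\mu)} .\tag{4.6}$$

We have $Q+\rho_1\in\mathcal B_2$ and $v-1-\mu\in\mathcal B_1$. Hence $\hat p$ is holomorphic with values in $\mathcal B_2$, and $\|\hat p\|_2\le C\varrho^2$.

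The other two constraints read

$$2\dot w+D\cdot k=F_3,\qquad \dot k_A+\tfrac32k_A+\tfrac12D_Aw=F_A,$$

with

$$
\begin{aligned}
F_3={}&\Big[p-w+\tfrac14\eta\cdot(\dot\chi+2\chi)\Big]-D\cdot\Big[(\gamma^{-1}-\Omega)k\Big],\\
F_A={}&\Big[\frac{D_A\rho_1}{2(1+\mu)}-\frac{1+\mu}2D^C\chi_{AC}-\tfrac12D^C\eta_{AC}+\tfrac14\eta^{BC}D_A\chi_{BC}\Big]\\
&-\tfrac12D^C\Big[\hat p\,\Omega_{AC}+(p-1-\mu)\chi_{AC}+\chi_{AB}\eta^B{}_C\Big].
\end{aligned}
$$

In each expression the first bracket lies in $\mathcal B_1$ and is a bounded linear function of $z$ plus $O(\varrho^2)$. The second bracket lies in $\mathcal B_2$ and is $O(\varrho^2)$. Both sources therefore have the form covered by (4.5).

Homogeneous solutions of $\dot u=\mathsf Au$ are unbounded as $t\to-\infty$. Using also $\langle\rho_1\rangle=0$, the constraints with $\mu(-\infty)=0$ are equivalent to

$$\mu(t)=\frac12\int_{-\infty}^t\big\langle\hat p+\tfrac14\eta\cdot(\dot\chi+2\chi)\big\rangle\,dt',\qquad u=\mathcal G\big(\tfrac12(F_3-\langle F_3\rangle),\,F_A\big).\tag{4.7}$$

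We write this as $U=\mathcal T_1z+\mathcal T_2(U,z)$. By (4.5), $\mathcal T_1$ is linear with norm at most $C$, and $\mathcal T_2$ is holomorphic with $\|\mathcal T_2\|\le C\varrho^2/\sigma$. Cauchy's estimate then gives $\|\partial_U\mathcal T_2\|\le C\varrho/\sigma$.

Choose first $c_1$ and then $c$ small enough. For $[z]_\sigma<c\sigma$, the right-hand side of (4.7) maps the ball $\|U\|\le c_1\sigma$ into itself with Lipschitz constant $\frac12$. The Picard iterates are holomorphic in $z$ and converge uniformly. Hence the fixed point is holomorphic and satisfies $\|U\|\le C[z]_\sigma$. By uniqueness it is real for real $z$. The fields $w,k$ are $C^1$ in $t$ and analytic in the angles, so the constraints hold pointwise.

By the first equation of (4.7), $w$ tends uniformly to a constant $w_\infty$ as $t\to\infty$, and $|w_\infty-1|\le C[z]_\sigma^2$. Thus $H=Mw_\infty^2$ is holomorphic and $|H-M|\le CM[z]_\sigma^2$.

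The Taylor coefficients of the solution satisfy the constraints order by order. They are therefore the coefficients produced by the iteration of [1, 2, 3] with our choice of integration constants. Applying Cauchy's inequality to $s\mapsto H(sz)$, we have proved:

**Theorem 1.** *Let $0<\delta<\frac12$. There are $c,c_1,C>0$ such that the following holds for all $M>0$, $0<\sigma\le1$ and $[z]_\sigma<c\sigma$. The constraints have exactly one solution on $\mathbb R_+\times S^2$ with $p$ given by (3.7), $\|U\|\le c_1\sigma$ and $w\to1$ as $r\to0$. The limit (2.4) exists, is holomorphic in $z$, and is the sum of its perturbation series:*

$$H=M+\sum_{n\ge2}H_n(z),\qquad |H_n(z)|\le CM\,(c\sigma)^{2-n}\,[z]_\sigma^n .\tag{4.8}$$

The remainder after any order is thus bounded by a geometric series.

Other integration constants can be included. On $r\ge r_0>0$, prescribe small analytic values of $(w-1,k)$ at $r_0$, for instance an axial dipole carrying angular momentum. This adds $\big(\mu(t_0),\,e^{(t-t_0)\mathsf A}u(t_0)\big)$ to the right-hand side of (4.7), where the integrals now start at $t_0=\ln(r_0/r_s)$. The same contraction argument shows that $H$ is jointly holomorphic in $z$ and these values.

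### 4.4 Solution of the stability conditions

Let $\lambda=a+\frac12\gamma_{AB}D^A\beta^B$ and $\bar v=v-\frac14|\chi|^2p$. The first equation of (3.9) gives $\nu=\lambda/\bar v$. The other two become

$$
\begin{aligned}
2\dot a+\tfrac12D\cdot\beta&=-\tfrac12\chi_{AB}D^A\beta^B-\frac{v-p+\frac14|\chi|^2p}{\bar v}\,\lambda,\\
\dot\beta-\tfrac32\beta+Da&=(\Omega-\gamma^{-1})Da-\frac{2\gamma^{-1}k}{\bar v}\,\lambda .
\end{aligned}\tag{4.9}
$$

Put $y=(2a-2\langle a\rangle,\beta)$. The left-hand sides consist of $2\partial_t\langle a\rangle$ and $\dot y+\mathsf A^*y$. The right-hand sides are sums of terms

$$\Gamma\langle a\rangle,\qquad \Gamma y,\qquad \Gamma Dy=D(\Gamma y)-(D\Gamma)y,$$

whose coefficients are holomorphic in $z$ and obey $\|\Gamma\|_1\le C[z]_\sigma$.

We integrate inwards from infinity. Define norms $\|\cdot\|_j^*$ as before, but with the increasing radius

$$\sigma^*(t)=\frac\sigma4\Big(1+\frac\delta2\int_{-\infty}^t\varepsilon\Big)\le\frac\sigma2 .$$

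Reflecting $t$ in the proof of (4.5) gives the same estimates for $\mathcal G^*$ in these norms. The gap between $\sigma^*(t)$ and $\sigma(t)$ gives $\|D\Gamma\|_1^*\le C\sigma^{-1}\|\Gamma\|_1$.

The condition $N\to1$ at infinity amounts to $\langle a\rangle\to w_\infty$. With this condition, (4.9) is equivalent to

$$(\langle a\rangle,y)=(w_\infty,0)+\mathcal K(\langle a\rangle,y).$$

Here $\mathcal K$ is linear and holomorphic in $z$. Its norm with respect to $\sup|\langle a\rangle|+\|y\|_1^*$ is at most $C[z]_\sigma/\sigma$. After decreasing $c$, the Neumann series converges. It gives a unique solution in this space, holomorphic in $z$.

### 4.5 The physical Hamiltonian

For $\Psi=(w,k,p,\nu,a,\beta)$ consider the smeared constraints together with their boundary term,

$$\mathcal L(\Psi,z)=Mw_\infty^2+M\int dt\,\big\langle\nu\,\mathcal C_0-a\,\mathcal C_3-\beta^A\mathcal C_A\big\rangle .\tag{4.10}$$

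We admit all $\Psi$ with the following properties:

- $\nu,a,\beta$ are bounded and continuous, and $w\to1$ as $t\to-\infty$.
- $\dot w$ and $\dot k$ are $O(\varepsilon)$, uniformly on the sphere.
- $w-\langle w\rangle$, $k$, $p-w$ and their first angular derivatives are $O(\varepsilon)$, uniformly on the sphere.

On this affine Banach space $\mathcal L$ is a continuous cubic polynomial in $\Psi$, with coefficients holomorphic in $z$. The solution $\Psi(z)$ constructed above is a holomorphic map into this space, and $H(z)=\mathcal L(\Psi(z),z)$.

The functional $\mathcal L$ is stationary at $\Psi(z)$. Variations of $\nu,a,\beta$ give the constraints. For variations of $w,k,p$ we integrate by parts. The bulk terms vanish by (3.9), which leaves

$$2Mw_\infty\,\delta w_\infty-M\big[\langle2a\,\delta w+\beta\cdot\delta k\rangle\big]_{-\infty}^{+\infty}=0 .$$

This vanishes because $a\to w_\infty$ at the upper end, $\delta w\to0$ at the lower end, and $\delta k\to0$ at both.

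Consequently $\delta H=\partial_z\mathcal L\cdot\delta z$. By stationarity it makes no difference whether $k,\nu$ or $W^{3A},N$ are held fixed in $\partial_z$. Comparing with (3.8) and (2.2), we obtain:

**Theorem 2.** *Under the assumptions of Theorem 1, with $c$ decreased if necessary, the stability conditions have a global solution with $N\to1$ at infinity. It is unique in the space of Section 4.4 and is given by a convergent series in $z$. For variations with compact radial support,*

$$16\pi\,\delta H=\int dr\,d^2\theta\,\sqrt\Omega\,\big(\partial_\tau X\cdot\delta Y-\partial_\tau Y\cdot\delta X\big),\tag{4.11}$$

*where $\partial_\tau X$ and $\partial_\tau Y$ are the trace free angular parts of the ADM equations (2.2) for this lapse and shift.*

Radial derivatives of the lapse in (4.11) are understood weakly. For later use we record the case $\chi=\delta\chi=0$:

$$\delta H=M\int dt\,\big\langle\big(\tfrac14\nu\eta_{AB}+\tfrac12D_A\beta_B\big)\delta\eta^{AB}\big\rangle .\tag{4.12}$$

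## 5 Relation to the expansion at low orders

Let $\Psi^{[j]}$ be the Taylor polynomial of $\Psi(z)$ of degree $j$. It differs from $\Psi(z)$ by $O(z^{j+1})$. Since $\mathcal L$ is stationary at $\Psi(z)$,

$$H(z)=\mathcal L(\Psi^{[j]},z)+O(z^{2j+2}).\tag{5.1}$$

We evaluate this for $j=1$. Linearising (4.6), (4.7) and (4.9) gives

$$
\begin{aligned}
(w_1,k_1)&=\tfrac12\,\mathcal G\big(-\rho_1,\ D\rho_1-D\cdot(\chi+\eta)\big),& p_1&=w_1-\rho_1,\\
(2a_1,\beta_1)&=\mathcal G^*(\rho_1,\ 2k_1),& \nu_1&=a_1+\tfrac12D\cdot\beta_1-w_1 .
\end{aligned}\tag{5.2}
$$

These fields are explicit integrals with the kernel (4.3). On them the linear parts of the constraints vanish, and the quadratic parts are

$$
\begin{aligned}
\mathcal C_0^{(2)}&=w_1\rho_1+|k_1|^2+\tfrac18|\chi-\eta|^2-\rho_2,\\
\mathcal C_3^{(2)}&=-D\cdot(\chi k_1)-\tfrac14\eta\cdot(\dot\chi+2\chi),\\
\mathcal C_A^{(2)}&=\tfrac12D^C\big(p_1\chi_{AC}+\chi_{AB}\eta^B{}_C\big)-\tfrac14\eta^{BC}D_A\chi_{BC},
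\end{aligned}\tag{5.3}
$$

with $\rho_2$ given in (B.3). The cubic part of $\mathcal C_3$ is a divergence. The cubic part of $\mathcal C_0$ is

$$-\tfrac14(w_1+\rho_1)\,\chi\cdot\eta+\tfrac14(w_1-\rho_1)|\chi|^2-\chi_{AB}k_1^Ak_1^B-\rho_3 .$$

Appendix B gives $\langle\rho_3\rangle=-\frac14\langle\rho_1|\chi|^2\rangle$, so the terms $\rho_1|\chi|^2$ cancel in the average. Inserting all this into (5.1) and integrating by parts on the sphere, we find:

**Theorem 3.** *The terms $H_n$ with $n\le2j+1$ are those of $\mathcal L(\Psi^{[j]},z)$. In particular, for arbitrary polar and axial perturbations,*

$$H_2=M\int dt\,\big\langle\mathcal C_0^{(2)}+\tfrac14\eta\cdot(\dot\chi+2\chi)\big\rangle,\tag{5.4}$$

$$
\begin{aligned}
H_3=M\int dt\,\Big\langle&\nu_1\mathcal C_0^{(2)}+\tfrac14w_1|\chi|^2-\tfrac14(w_1+\rho_1)\,\chi\cdot\eta-\chi_{AB}k_1^A\big(k_1^B+D^Ba_1\big)\\
&+\tfrac14\eta\cdot\big(a_1(\dot\chi+2\chi)+\beta_1^AD_A\chi\big)+\tfrac12\big(p_1\chi_{AC}+\chi_{AB}\eta^B{}_C\big)D^C\beta_1^A\Big\rangle .
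\end{aligned}\tag{5.5}
$$

As a check we compare with [2]. The first order momenta used there are $y_v=2bw_1$, $y^A=2bk_1^A/r$ and $y_h=bp_1/r^2$. Substituting these into the gauge fixed second order constraints of [2, Section 4.1] gives, term by term,

$${}^{(2)}C_v=\frac{8\pi r_s}r\big\langle\mathcal C_0^{(2)}\big\rangle,\qquad {}^{(2)}C_h=\frac{2\pi b}r\big\langle\eta\cdot(\dot\chi+2\chi)\big\rangle .$$

Hence (5.4) equals $\frac1{16\pi}\int dr\,\big(\sqrt{r_s/r}\;{}^{(2)}C_h+{}^{(2)}C_v\big)$. This is the expression that [2] brings into Regge-Wheeler-Zerilli form. We have not compared (5.5) term by term with the mode sums of [4].

## 6 Behaviour at large multipoles

We now show that the loss of derivatives is present in $H$ itself. The mechanism is that the constraints propagate short waves along the spheres as $r$ increases, with a velocity that depends on the perturbation. Expanding the resulting phase shift produces one power of $l$ at each order.

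### 6.1 A closed sector of highest weight modes

Set $\chi=0$ and $\zeta=\sin\theta\,e^{i\phi}$. Then $D\zeta\cdot D\zeta=-\zeta^2$ and $D_AD_B\zeta=-\zeta\Omega_{AB}$. Define

$$\xi=D\zeta/\zeta,\qquad T=\xi\otimes\xi+\tfrac12\Omega,$$

so that $|\xi|^2=-1$ and $|T|^2=\frac12$. For $j\ge2$ the fields $\zeta^j$, $\zeta^j\xi$ and $\zeta^jT$ are smooth polar harmonics with $l=m=j$. They satisfy

$$
\begin{aligned}
D\zeta^j&=j\zeta^j\xi,& D\cdot(\zeta^j\xi)&=-(j+1)\zeta^j,\\
D(\zeta^j\xi)^{\rm tf}&=(j-1)\zeta^jT,& D\cdot(\zeta^jT)&=-\tfrac12(j+2)\zeta^j\xi ,
\end{aligned}\tag{6.1}
$$

where tf denotes the trace free part.

Take $\eta=hT$, $k=K\xi$ and $\beta=B\xi$, with all scalar functions power series in $\zeta$. Let $\mathcal N=\zeta\partial_\zeta$ and $f=p-w$. The constraints and stability conditions close on this ansatz:

$$
\begin{aligned}
wf&=\tfrac1{16}h^2-K^2,& w\nu&=a-\tfrac12(\mathcal N+1)B,\\
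2\dot w&=(\mathcal N+1)K+f,& 2\dot a&=\tfrac12(\mathcal N+1)B+\nu f,\\
\dot K&=-\tfrac32K-\tfrac12\mathcal N(w+f)+\tfrac14(\mathcal N+2)h,\qquad& \dot B&=\tfrac32B-\mathcal Na-2\nu K .
\end{aligned}\tag{6.2}
$$

On the coefficient of $\zeta^j$, the operators $\mathsf A$ and $-\mathsf A^*$ act as

$$\mathsf A_j=\begin{pmatrix}0&\frac{j+1}2\\-\frac j2&-\frac32\end{pmatrix},\qquad \hat{\mathsf A}_j=\begin{pmatrix}0&\frac{j+1}2\\-\frac j2&\frac32\end{pmatrix}.$$

The eigenvalues of $\mathsf A_j$ are $\lambda_j^\pm=-\frac34\pm i\kappa_j$, with $\kappa_j=\frac j2+\frac14+O(1/j)$. Its eigenvectors are $e_j^\pm=\big(\frac{j+1}{2\lambda_j^\pm},1\big)=(\mp i,1)+O(1/j)$. In particular

$$(0,1)=\tfrac12(e_j^++e_j^-)+O(1/j).\tag{6.3}$$

Fix a compact interval $I$ of values of $t$, with non-empty interior. In it choose three disjoint intervals $I_1<I_2<I_3$. We take

$$h=s\,\zeta^2h_0(t)+s'\,\zeta^lh_l(t),\qquad h_l=\frac4{l+2}\,e^{\lambda_l^+t}g_1(t),$$

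where $g_1\in C_c^\infty(I_1)$ has integral $2$ and $h_0\in C_c^\infty(I_2)$. These data contain finitely many multipoles, so Theorems 1 and 2 apply for small $s,s'$.

At $s'=0$ all fields are power series in $s\zeta^2$, with bounded coefficients that do not depend on $l$. We have $K=s\zeta^2\bar K(t)+O(s^2)$ and $f=O(s^2)$. To the left of $I_2$, the fields $w,K,f$ have their background values. Define

$$\Phi(t)=\frac12\int_{-\infty}^t\bar K(t')\,e^{-it'}dt' .$$

We choose $h_0$ to be a narrow non-negative bump. Then $\int e^{-t\mathsf A_2}(0,h_0)\,dt\ne0$, so to the right of $I_2$ the function $\bar K$ is the second component of a non-zero solution of $\dot y=\mathsf A_2y$. It cannot vanish on an interval there. Hence $\Phi$ does not vanish identically on $I_3$.

### 6.2 The response at order $s's^n$

The coefficient of $s's^n$ in each field is a multiple of $\zeta^j$ with $j=l+2n$. We denote these multiples by $w'_n,K'_n,\dots$ and put

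$$y_n=(w_n',K_n'),\qquad y_n^*=(2a_n',B_n').$$

From now on $n$ is fixed and $l\to\infty$. Constants may depend on $n$ but not on $l$.

**The constraints.** Because $h_0h_l=0$, the first equation of (6.2) gives

$$f_n'=-2\bar KK'_{n-1}+O\Big(\sum_{i\le n-2}|y_i|\Big).$$

For $n=0$ we have $\dot y_0=\mathsf A_ly_0+(0,e^{\lambda_l^+t}g_1)$. Induction with (4.4) shows that $y_n=O(l^n\varepsilon)$ and that

$$\dot y_n=\mathsf A_jy_n+\big(0,\ l\bar KK'_{n-1}\big)+O(l^{n-1}\varepsilon)\qquad(n\ge1).\tag{6.4}$$

We claim that, for $t\in I$ to the right of $I_1$,

$$y_n=l^n\,e^{\lambda_j^+t}\,\frac{\Phi^n}{n!}\,e_j^++O(l^{n-1}).\tag{6.5}$$

For $n=0$, decompose the source using (6.3). The $e^+_l$ component integrates to the stated term. The $e^-_l$ component contains the factor $e^{2i\kappa_lt'}$ and is $O(1/l)$ after one integration by parts.

For $n\ge1$, the function $y_n$ vanishes to the left of $I_2$. Insert (6.5) for $n-1$ into (6.4), and use $\lambda_{j-2}^+=\lambda_j^+-i+O(1/l)$ and (6.3). The source becomes

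$$l^n\,e^{\lambda_j^+t}\,\frac{\dot\Phi\,\Phi^{n-1}}{(n-1)!}\,(e_j^++e_j^-)+O(l^{n-1}).$$

The $e^+_j$ component integrates to (6.5), and the $e^-_j$ component again gains a factor $1/l$. This proves the claim.

**The stability conditions.** Suppose that $y_i^*=O(l^i\varepsilon)$ for $i<n$. The equation for $\nu$ in (6.2) then gives $\nu_i'=-\frac l2B_i'+O(l^i\varepsilon)$ for these $i$. Since $f=O(s^2)$ at $s'=0$, the remaining two equations give

$$\dot y_n^*=\hat{\mathsf A}_jy_n^*+\big(0,\ l\bar KB'_{n-1}-2K_n'\big)+O(l^{n-1}\varepsilon),\tag{6.6}$$

where $B'_{-1}=0$. Integrating inwards from infinity yields $y_n^*=O(l^n\varepsilon)$, which closes the induction.

Now put $d_n=y_n^*-\frac23y_n$. Since $\frac23(\hat{\mathsf A}_j-\mathsf A_j)y_n=(0,2K_n')$, the term $-2K_n'$ cancels when we subtract $\frac23$ of (6.4) from (6.6). To the right of $I_1$ we obtain

$$\dot d_n=\hat{\mathsf A}_jd_n+\big(0,\ l\bar K\,(d_{n-1})_2\big)+O(l^{n-1}\varepsilon).$$

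There $d_0$ is a decaying solution of the homogeneous equation, so $d_0=0$. Another induction gives $d_n=O(l^{n-1}\varepsilon)$. Together with (6.5) this shows that on $I_3$

$$B_n'=\frac23\,l^n\,e^{\lambda_j^+t}\,\frac{\Phi^n}{n!}+O(l^{n-1}).\tag{6.7}$$

**The Hamiltonian.** Choose $g_3\in C_c^\infty(I_3)$ with $g_3\ge0$ and $g_3\Phi\not\equiv0$. Define

$$\eta_0=h_0\zeta^2T,\qquad \eta_l=h_l\zeta^lT,\qquad \tilde\eta_l=g_3\,\overline{e^{\lambda_j^+t}\,\Phi^n\,\zeta^jT}.$$

Let $\hat H_{n+2}$ be the symmetric multilinear form of $H_{n+2}$. We take $\delta\eta=\tilde\eta_l$ in (4.12) and extract the coefficient of $s's^n$. On $I_3$ we have $h=0$, so (6.1) and (6.7) give

$$(n+2)(n+1)\,\hat H_{n+2}(\eta_0,\dots,\eta_0,\eta_l,\tilde\eta_l)=\frac{M(j-1)\,l^n}{3\,n!}\,\|\zeta^jT\|_{L^2}^2\Big(\int g_3\,e^{-3t/2}|\Phi|^{2n}dt+O(1/l)\Big).\tag{6.8}$$

The integral is positive. With the normalised measure on the sphere,

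$$\|\zeta^jT\|_{L^2}^2=\frac{(j+1)(j+2)}{2j(j-1)}\langle\sin^{2j}\theta\rangle\asymp l^{-1/2}.$$

Hence the left-hand side of (6.8) has modulus of the exact order $Ml^{n+1/2}$.

### 6.3 Consequences for the series

Let $[z]_0$ be the norm (4.2) without the factors $e^{\sigma(t)l}$. Define

$$\mathfrak h_n(L)=\sup\big\{|H_n(z)|:\ z\text{ real with multipoles }l\le L,\ [z]_0\le1\big\}.$$

For such $z$ we have $[z]_{1/L}\le e^2[z]_0$. Thus (4.8) gives $\mathfrak h_n(L)\le MC^nL^{n-2}$.

For the lower bound, (A.2) gives $[\eta_l]_0=O(l^{1/4})$ and $[\tilde\eta_l]_0=O(l^{5/4})$. By polarisation and splitting into real and imaginary parts, $\hat H_{n+2}$ is bounded by a constant times $\mathfrak h_{n+2}(l+2n)$ times the norms of its arguments. Equation (6.8) therefore shows that $\mathfrak h_{n+2}(l+2n)$ is at least a positive constant times $Ml^{n-1}$.

Next let $\mathcal D$ be the Fréchet space of smooth real $z$ supported in $I\times S^2$. Each $H_n$ is a continuous polynomial on $\mathcal D$. Indeed, the expansion of (4.7) builds $H_n$ from finitely many products, derivatives and radial integrations. If $e^{\sigma(t)l}$ is replaced by $(1+l)^q$ in the norms, these operations are bounded with a finite loss in $q$.

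Suppose that the set of $z\in\mathcal D$ for which $\sum s^nH_n(z)$ has positive radius of convergence is not meagre. This set is the union, over integers $J\ge1$, of the closed sets

$$\{z:\ |H_n(z)|\le J^n\text{ for all }n\ge2\}.$$

One of them must contain a ball $z_0+\{\|z\|_{C^q}<\epsilon_0\}$. For $\|z\|_{C^q}<\epsilon_0$, the polynomial $s\mapsto H_n(z_0+sz)$ is then bounded by $J^n$ on $[-1,1]$. Its coefficient of $s^n$ is $H_n(z)$, so Chebyshev's inequality for the leading coefficient gives $|H_n(z)|\le2^{n-1}J^n$.

By polarisation, every $\hat H_n$ is therefore bounded in the $C^q$ norm, with one and the same $q$. But $\eta_0$ is fixed, and $\eta_l,\tilde\eta_l$ have $C^q$ norms $O(l^q)$. The left-hand side of (6.8) would be $O(l^{2q})$ for every $n$, which is false for $n=2q$. We have proved:

**Theorem 4.**

*(i) For every $n\ge3$ there is $c_n>0$ such that, for all sufficiently large $L$,*

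$$c_nML^{n-3}\le\mathfrak h_n(L)\le MC^nL^{n-2}.$$

*(ii) Fix any compact radial shell. For all smooth perturbations supported in it, apart from a meagre set, $\limsup_n|H_n(z)|^{1/n}=\infty$. The series (1.1) for $sz$ then diverges for every $s\ne0$.*

The shell may lie inside or outside the horizon. The proof only used $\chi=0$, so (ii) also holds within the class of exactly flat spatial metrics.

## 7 Conclusion

The second order Hamiltonian of [2] is the first correction to $M$ in a convergent series. For small perturbations that are analytic in the angles, this series sums to the exact reduced Hamiltonian on the whole slice, and the gradient of the sum gives the Einstein equations. With a multipole cutoff $L$, convergence holds for $[z]_0$ below a constant times $1/L$. The cutoff cannot be removed by passing to smooth data, for which the series generically diverges. A perturbative quantisation of this Hamiltonian will have to deal with vertices whose degree in the angular momenta grows linearly with their order.

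All results here are classical and concern vacuum data near the Schwarzschild solution. Theorem 2 identifies the Hamiltonian vector field, but we have not shown that it integrates to a flow on $\mathcal Z_\sigma$. That question requires a treatment of the singularity at $r=0$. We have also not constructed the exact Hamiltonian for smooth non-analytic data, where by Theorem 4 the series can generically be at most asymptotic. Matter fields and rotating backgrounds remain to be studied.

## A Tensor spherical harmonics

The components of a tensor in a complex null dyad are spin-weighted functions [18]. We expand a component of spin weight $s$ in the functions

$$\mathcal Y^s_{lm}=\sqrt{4\pi/(2l+1)}\;{}_sY_{lm}.$$

Up to signs these are Wigner matrix elements, so $|\mathcal Y^s_{lm}|\le1$. We define $|f|_{lm}$ as the sum, over all components of $f$, of the moduli of the coefficients of $\mathcal Y_{lm}^s$.

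The product formula is

$$\mathcal Y^{s_1}_{l_1m_1}\mathcal Y^{s_2}_{l_2m_2}=\sum_{l\le l_1+l_2}\pm\,\langle l_1m_1\,l_2m_2|l\,m\rangle\,\langle l_1s_1\,l_2s_2|l\,s\rangle\;\mathcal Y^s_{lm},\tag{A.1}$$

with $m=m_1+m_2$ and $s=s_1+s_2$. The squares of each Clebsch-Gordan factor sum to one over $l$. By the Cauchy-Schwarz inequality, the moduli of the coefficients in (A.1) sum to at most one. These coefficients do not depend on $t$, and $e^{\sigma(t)l}\le e^{\sigma(t)l_1}e^{\sigma(t)l_2}$. This proves the first inequality in (4.1).

The components of $Df$ are given by the operators $\eth$ and $\bar\eth$. They preserve $(l,m)$ and multiply the coefficients by numbers of modulus $\sqrt{(l\mp s)(l\pm s+1)}\le\frac32l$. This proves the second inequality.

Finally, let $f_{lm}$ be the $(l,m)$ part of $f$. With constants depending only on the rank,

$$|f|_{lm}\asymp\sqrt{2l+1}\,\|f_{lm}\|_{L^2}.\tag{A.2}$$

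This converts the matrix bound following from (4.3) into (4.4).

## B The spatial curvature

For a metric $dr^2+q_{AB}\,d\theta^Ad\theta^B$, the Gauss and Riccati equations give

$$\sqrt q\,R=\sqrt q\,R_q-2\partial_r^2\sqrt q+\frac{\det(\partial_rq)}{2\sqrt q}.\tag{B.1}$$

We apply this to $q=r^2\gamma$. Let

$$E=(\Omega-\chi)^{1/2}=\alpha\,\Omega-\frac\chi{2\alpha},\qquad \alpha=\sqrt{(1+\omega)/2},$$

so that $\det E=\omega$. If $\hat e_a$ is a local orthonormal frame of $\Omega$, then $e_a=\omega^{-1}E\hat e_a$ is one of $\gamma$. In two dimensions

$$R_\gamma=-2\operatorname{div}_\gamma\sum_ae_a\operatorname{div}_\gamma e_a,\qquad \operatorname{div}_\gamma V=\omega^{-1}D\cdot(\omega V).$$

Let $\mathsf J$ be the rotation by a right angle. Then $E\mathsf JE=\omega\mathsf J$, so the terms in $\omega R_\gamma$ in which the inner derivative acts on $\hat e_a$ are independent of $\chi$. They give the round value $2$. Hence $\rho=\frac12e^t\omega S$ with

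$$S=2-2D_A\big(\omega^{-1}E^{AB}D^CE_{BC}\big)-2(\ddot\omega+3\dot\omega+2\omega)+\frac{2-\frac14|\dot\chi+2\chi|^2}\omega .\tag{B.2}$$

Expanding with $E=\Omega-\frac12\chi-\frac1{16}|\chi|^2\Omega+\dots$ and $\omega=1-\frac14|\chi|^2+\dots$ gives (3.6) and

$$\rho_2=\tfrac12e^t\Big[\chi\cdot\ddot\chi+\tfrac34|\dot\chi|^2+2\chi\cdot\dot\chi+\tfrac12|\chi|^2+\tfrac18D^AD_A|\chi|^2-\tfrac12D_A\big(\chi^{AB}D^C\chi_{BC}\big)\Big].\tag{B.3}$$

Apart from the divergence, (B.2) is even in $\chi$. The cubic part of $S$ therefore has zero average. Only the prefactor $\omega$ contributes to $\langle\rho_3\rangle$, which gives $\langle\rho_3\rangle=-\frac14\langle\rho_1|\chi|^2\rangle$.
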